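# Quadratic categories over groups of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fusion category is quadratic if its invertible objects permute the other simple objects transitively. We give an explicit list containing the fusion rule of every quadratic category whose group of invertible objects has odd order and acts freely. It consists of the Haagerup–Izumi rules, extended by a group, and one further infinite family. For groups of odd prime order every rule on the list occurs. Nontrivial stabilizers are also treated, outside one congruence class.

**AMS Classification** 18M20

## 1 Introduction and results

All fusion categories here are over $\mathbb C$. A fusion category $\mathcal C$ is *quadratic* if it has noninvertible simple objects and the group $G$ of invertible objects permutes them transitively by left multiplication. Siehler's *near-group categories* [Si] are those in which the orbit is one point. At the opposite extreme the action is *free*, as it is in the Haagerup–Izumi categories.

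Suppose $|G|$ is odd. Then some noninvertible simple object $m$ is self-dual. Its stabilizer $H$ is normal, and $Q=G/H$ has an automorphism $\alpha$ with $\alpha^2=1$ and $mg=\alpha(g)m$ (see 2.1). Write $\hat Z$ for the sum of the elements of a set $Z$. The fusion rule is then
$$m\otimes m\cong \hat H\oplus Km,\qquad K\in\mathbb N[Q].$$
Put
$$Q^+=\{g:\alpha(g)=g\},\qquad \Sigma=\{g:\alpha(g)=g^{-1}\},\qquad s=|\Sigma|,\qquad n=|H|.$$
The integer $s$ is the number of self-dual noninvertible simple objects. Each group carries infinitely many such rules. The basic problem, raised for near-groups in [Si], is to decide which of them belong to a category.

There has been much recent progress on existence. Haagerup–Izumi categories exist for all cyclic groups of odd order [Hu, GSY], and near-group categories with $K=|G|$ exist for all products of two cyclic groups [RW]. Much less is known about whether other rules occur. For free actions, Ostrik settled the trivial group [O1], and groups of order 2 and 4 are studied in [La, EIP, MY]. Restrictions on near-group rules are given in [La, Sc1, SWY]. Our main result treats all groups of odd order at once.

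**1.1 Theorem** (Free actions). *Let $\mathcal C$ be quadratic, with $G$ of odd order acting freely. Then $\Sigma$ is an abelian normal subgroup $N$, we have $G=N\rtimes Q^+$, and one of the following holds.*

(i) $\;m\otimes m\cong 1\oplus\hat Nm$.

(ii) $\;m\otimes m\cong 1\oplus\hat N(j\hat A-1)m$, *where $A$ is a normal subgroup of $Q^+$ and $j$ is a divisor of $|A|$ with $j|A|=s^2+4$.*

In case (i), $m$ generates a Haagerup–Izumi category for $N$. In case (ii), if $s^2+4$ is squarefree then $j=1$, and $m\otimes m$ contains $gm$ exactly when $g\in NA\setminus N$.

**1.2 Corollary** (Prime order). *For an odd prime $p$, the quadratic fusion rules that occur with $G=\mathbb Z/p$ acting freely are exactly the following.*

| $p$ | Commutation | $m\otimes m$ | Realized by |
|---|---|---|---|
| any | $mg=gm$ | $1\oplus m$ | $\mathrm{Fib}\boxtimes\mathrm{Vec}_G$ |
| any | $mg=g^{-1}m$ | $1\oplus\bigoplus_{g}gm$ | [Hu], [GSY] |
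| $5$ | $mg=gm$ | $1\oplus\bigoplus_{g\ne1}gm$ | [Li] |

Now allow a stabilizer. Let $k$ be the sum of the coefficients of $K$, so that $d=\mathrm{FPdim}(m)$ satisfies $d^2=n+kd$. We assume from here on that $|G|$ is odd, $k>0$ and $d$ is irrational. The last two conditions are automatic for free actions. The *level* $\ell=k/n$ is then an integer (2.5). Put
$$\Delta=n\ell^2+4 .$$
This is divisible by 16 exactly when $n\equiv3$ and $\ell\equiv2 \pmod 4$.

**1.3 Theorem** (Level control). *If $16\nmid\Delta$, then either*

(i) $\;\ell=s$, *or*

(ii) $\;\ell=s(ns^2+3)$, $\;n\equiv1\pmod4$, *and $ns^2+4$ divides $9|Q^+|^2$.*

**1.4 Theorem** (Fusion rules). *Suppose $16\nmid\Delta$, and in case (ii) suppose that $ns^2+4$ is not a square. Then $\Sigma$ is an abelian normal subgroup $N$ of $Q$, and $Q=N\rtimes Q^+$. In case (i), $K=n\hat N$. In case (ii), $K=n\hat N(j\hat A-1)$, where $A$ is normal in $Q^+$, $j|A|=ns^2+4$, and $j$ divides $9|A|$.*

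**Remark.** Define $q>1$ by $q+q^{-1}=ns^2+2$. In the two cases $\mathrm{FPdim}(\mathcal C)/|G|$ equals $1+q$ and $1+q^3$. These are the formulas for the number of Borel subgroups of $SL_2(q)$ and of $SU_3(q)$. Schopieray [Sc3] has built modular data by evaluating the character theory of such groups at quadratic units. Theorem 1.3 shows that in our range no other indices are possible.

Three things are left open. We do not construct the categories in family (ii), and we do not treat groups of even order. Nor do we treat the case $16\mid\Delta$, where the conclusion of 1.3 fails. That case contains the near-group category with $G=\mathbb Z/3$ and $k=6$ [Iz], and the Suzuki and Ree families conjectured in [Sc3].

The proofs take place in the Drinfeld center, as in [O1, O2, La]. Section 2 fixes notation and section 3 gives examples. Section 4 splits the modular representation into its 2-part and its odd part and shows that each is integral away from its own primes. Local factors of this representation were used for other bounds in [Sc2]. Integrality reduces the problem to a short integer vector, and this settles all levels not divisible by 4. Section 5 treats the remaining levels by an analogue of the group order formulas of Brauer, Suzuki and Wall [BSW]. Section 6 recovers the group and the fusion rule.

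## 2 Notation for the fusion ring and the center

### 2.1 The fusion ring

Since $m$ is self-dual, the conditions $hm\cong m$, $h\subset m\otimes m$ and $mh\cong m$ are equivalent. By duality $G$ is also transitive on the right. Every object $mg$ has left stabilizer $H$, while $gm$ has left stabilizer $gHg^{-1}$, so $H$ is normal. The rule $mg=\alpha(g)m$ therefore defines an automorphism of $Q$, and dualizing it gives $\alpha^2=1$.

The object $gm$ is self-dual exactly when $g\in\Sigma$. As $|Q|$ is odd, each $g\in\Sigma$ has a square root $y\in\Sigma$, and then $g=y\alpha(y)^{-1}$. Hence
$$\Sigma=\{y\alpha(y)^{-1}:y\in Q\},\qquad Q=\Sigma Q^+,\qquad s=[Q:Q^+].$$
The self-dual noninvertible simple objects are thus the conjugates of $m$ by invertible objects. Put
$$L=K/n,\qquad B=Lm,\qquad \Xi=\hat\Sigma m .$$
Both $B$ and $\Xi$ are central and self-dual in the complexified fusion ring. In particular $gL=L\alpha(g)$ for all $g\in Q$.

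**2.2 Lemma.** *Some Galois conjugate of $\mathcal C$ is pseudo-unitary.*

**Proof.** Let $\tilde{\mathcal C}$ be the sphericalization of $\mathcal C$ [ENO]. The lifts of the invertible objects have dimension $\pm1$, and the lifts of the other simple objects have dimension $\pm x$ for a single $x>0$. An invertible object fixing a lift $\tilde m$ has dimension 1. Decomposing $\tilde m\otimes\tilde m^*$ therefore gives $x^2=n+k'x$ with $k'\in\mathbb Z$ and $|k'|\le k$.

By [O2, Theorem 2.13], the ratio
$$\dim\mathcal C/\mathrm{FPdim}\,\mathcal C=(n+x^2)/(n+d^2)$$
is the dimension of an object in the center of $\tilde{\mathcal C}$, so it lies in $\mathbb Z[x]$. Since $d^2$ is irrational, $\mathbb Q(x)=\mathbb Q(d)$. The norm of the ratio is $(k'^2+4n)/(k^2+4n)$, and this must be an integer. So $k'=\pm k$, and $x^2$ is conjugate to $d^2$. ∎

We replace $\mathcal C$ by this conjugate and use the spherical structure with positive dimensions. Let $\nu=\pm1$ be the second Frobenius–Schur indicator of $m$. It is shared by all conjugates of $m$.

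### 2.3 Representations of the fusion ring

Call an irreducible unitary representation $\pi$ of $Q$ *stable* if $\pi\circ\alpha\cong\pi$. For such a $\pi$, choose a unitary intertwiner $J_\pi$ with $J_\pi^2=1$. Its trace is odd because $\dim\pi$ is odd, and we fix its sign so that the trace is positive. By Schur's lemma there are scalars
$$\ell_\pi=\pi(L)J_\pi,\qquad s_\pi=\pi(\hat\Sigma)J_\pi=s\,\frac{\operatorname{tr}J_\pi}{\dim\pi}.$$
The number $\ell_\pi$ is real and cyclotomic. The number $s_\pi$ is a central character value of $Q\rtimes\mathbb Z/2$, so it is a positive odd integer. If $\pi$ is not stable then $\pi(L)=0$.

Let $d_\pi^+>0>d_\pi^-$ be the roots of $x^2=n+n\ell_\pi x$. The formulas $g\mapsto\pi(g)$ and $m\mapsto d_\pi^\pm J_\pi$ define irreducible representations $E_\pi^\pm$ of the fusion ring. In any other irreducible representation, $m$ either acts as zero or moves every isotypic component of $Q$. So all noninvertible simple objects have trace zero there.

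The *formal codegree* of an irreducible representation $E$ is $f_E=\sum_X|\operatorname{tr}_EX|^2/\dim E$, summed over the simple objects $X$. For $E=E_\pi^\pm$ it is
$$f_\pi^\pm=\frac{|Q|}{\dim\pi}\bigl(n+(d_\pi^\pm)^2\bigr)=W_\pi|d_\pi^\pm|,\qquad W_\pi=\frac{|Q|}{\dim\pi}\sqrt{n(n\ell_\pi^2+4)} .$$
For every other $E$ it is rational. We drop the subscript when $\pi$ is trivial. Thus $W=|Q|\sqrt{n\Delta}$ and $D=\dim\mathcal C=Wd$.

### 2.4 The center

Let $V$ be the complexified Grothendieck ring of the center of $\mathcal C$. Give it the inner product, linear in the first variable, for which the simple objects are orthonormal. Let $F$ be the forgetful map, and let $M_x$ be multiplication by $x\in V$.

Let $S$ be the unitary symmetric $S$-matrix and $T$ the diagonal matrix of twists. Then $S\mathbf 1=D^{-1}\sum_t\dim(t)\,t$, and $S^2$ is duality. The matrix $SM_xS^{-1}$ is diagonal with entries $\langle Sx,t\rangle/S_{\mathbf 1t}$. For simple $r$ and $t$, the numbers $DS_{rt}$, $S_{rt}/S_{\mathbf 1t}$ and $1/S_{\mathbf 1t}$ are algebraic integers.

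We use five further facts.

**(A)** [O2, Theorems 2.5 and 2.13]. The irreducible representations $E$ of the fusion ring correspond to distinct simple objects $Y_E$ of twist 1, such that
$$\langle Sx,Y_E\rangle=E(Fx)/f_E\qquad(x\in V).$$
Here $E(Fx)$ is the scalar by which the central element $Fx$ acts.

**(B)** [NS2, DLN]. Let $R$ be the order of $T$. Sending $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $S$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $T$ defines a representation $\rho$ of $SL_2(\mathbb Z/R)$ over $\mathbb Q(\zeta_R)$. The automorphism $\zeta_R\mapsto\zeta_R^a$ carries $\rho(g)$ to $\rho(\delta g\delta^{-1})$, where $\delta=\mathrm{diag}(a,1)$.

**(C)** [NS1, Ba]. The Frobenius–Schur indicators in $\mathcal C$ are given by $F(T^aS\mathbf 1)=\sum_X\nu_a(X)X$. A simple object $t$ of the center has $\nu_2(t)=\langle M_tT^2S\mathbf 1,T^2S\mathbf 1\rangle$. This is $\pm1$ if $t$ is self-dual and 0 otherwise.

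**(D)** The primes dividing $R$ are those dividing the norm of $D$ [BNRW]. If $t$ is simple and $Ft$ has an invertible summand, then its twist is a twist in the center of the pointed part of $\mathcal C$ [SWY, §2.3]. That twist therefore has odd order.

**(E)** [NS2]. Put $I_a(x)=ST^aM_xT^{-a}S^{-1}$. For simple $x$ and $a\ge1$, the $(r,t)$ entry of $I_a(x)$ is a generalized Frobenius–Schur indicator. It is the trace of a rotation operator on $\hom(U_{rt},x^{\otimes a})$, whose $a$th power is an $R$th root of unity $\omega_{rt}$. Here $U_{rt}$ is the product of $r$ and $t$ with suitable duals, and neither $U_{rt}$ nor $\omega_{rt}$ depends on $a$ or $x$.

Write $Y_\pi^\pm$ for the objects attached to $E_\pi^\pm$, and put
$$v_\pi=Y_\pi^++Y_\pi^-,\qquad u_\pi=Y_\pi^+-Y_\pi^- .$$
For trivial $\pi$ we have $Y^+=\mathbf 1$, and we write $Y=Y^-$. So $v=\mathbf 1+Y$ and $u=\mathbf 1-Y$.

If $Fx=Cm$ with $C\in\mathbb C[Q]$, then (A) gives
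$$\langle Sx,Y_\pi^\pm\rangle=\pm\,\pi(C)J_\pi/W_\pi .\tag{1}$$
If $t$ is simple, and $Ft$ has $a(t)$ invertible and $b(t)$ noninvertible simple summands, then (A) gives
$$\langle Su,t\rangle=\bigl(2b(t)-\ell a(t)\bigr)/W .\tag{2}$$

**2.5 Proposition.** *We have $FY=1+B$. Hence $L\in\mathbb N[Q]$ and $\ell\in\mathbb Z$. For stable $\pi$, the numbers $(d_\pi^\pm)^2$ lie in $\mathbb Q(d)$, and $\langle Sv,u_\pi\rangle=0$.*

**Proof.** Let $\sigma$ be the conjugation of $\mathbb Q(d)$. By (A), $SY=\sigma(S\mathbf 1)$. So each $f_E=1/S_{\mathbf 1Y_E}$ lies in $\mathbb Q(d)$, and
$$E(FY)=f_E/\sigma(f_E).$$
If $E$ is not one of the $E_\pi^\pm$, this is $1=E(1+B)$.

Let $E=E_\pi^\pm$, and put $\varepsilon=(d_\pi^\pm)^2/n=1+\ell_\pi d_\pi^\pm$. The two codegrees attached to $\pi$ are $|G|(1+\varepsilon^{\pm1})/\dim\pi$, so $\varepsilon\in\mathbb Q(d)$. By (A), $\langle Sv,t\rangle=a(t)/|G|$ for every simple $t$. We claim that $a(Y_E)=\dim\pi$.

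Induction to the center sends $1$ to an object in which $Y_E$ has multiplicity $\dim E$ [O2]. Its image under $F$ is $\sum_XXX^*$, which has $2|G|$ invertible summands. Hence $\sum_E\dim(E)\,a(Y_E)=2|G|$. If $E$ is not one of the $E_\pi^\pm$, then $a(Y_E)=2|G|/f_E$. Since $\sum_E\dim(E)/f_E=1$, subtracting these terms leaves
$$\sum_{\pi,\pm}\dim(\pi)\,a(Y_\pi^\pm)=2|G|\sum_{\pi,\pm}\frac{\dim\pi}{f_\pi^\pm}=2\sum_\pi(\dim\pi)^2 .$$
Each $FY_\pi^\pm$ contains the unit $\dim\pi$ times, so the claim follows.

Thus $\langle Sv,Y_\pi^\pm\rangle=\dim\pi/|G|$ for both signs, and $\langle Sv,u_\pi\rangle=0$. It also follows that $E(Fv)=1+\varepsilon$, that is, $E(FY)=E(1+B)$. The central elements $FY$ and $1+B$ therefore agree in every irreducible representation. ∎

## 3 Examples and results for small groups

This section illustrates the theorems and deduces Corollary 1.2. The later proofs do not depend on it.

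### 3.1 Example 1: the trivial group

Here $n=s=1$, and Theorem 1.3 leaves the levels 1 and 4. Level 4 fails only the last condition, because 5 does not divide 9. We recover Ostrik's theorem [O1]. The value $k=4$ is the first that Siehler's determinant argument could not exclude. The next example shows that it occurs once a group of order 5 is present.

### 3.2 Example 2: $G=\mathbb Z/p$, and proof of Corollary 1.2

If $\alpha$ is inversion then $Q^+$ is trivial, and Theorem 1.1 leaves only the Haagerup–Izumi rule. If $\alpha$ is the identity then $s=1$. Case (i) is then the Fibonacci rule, and case (ii) forces $j=1$ and $|A|=5$.

The first two rules in the table are realized as indicated there. For the third, take the even part of Liu's subfactor attached to $SU(4)_6\subset SU(10)_1$ [Li]. Its simple objects are the Young diagrams of even size whose hook lengths $h$ are all at most 4, and their dimensions are $\prod\cot(h\pi/10)$. Five have dimension 1 and five have dimension $d=2+\sqrt5$. Since $d^2=1+4d$, the stabilizers are trivial and $k=4$. By Theorem 1.1 this category has the third rule. ∎

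### 3.3 Example 3: $G=\mathbb Z/39$

For a free action, the smallest rule of type (ii) with $s>1$ has $N=\mathbb Z/3$ and $A=\mathbb Z/13$. It is
$$m\otimes m\cong1\oplus\bigoplus_{g\notin N}gm,\qquad d=18+5\sqrt{13}=\Bigl(\frac{3+\sqrt{13}}2\Bigr)^3 .$$
So $d$ is the cube of the dimension occurring in the Haagerup category.

### 3.4 Example 4: one noninvertible object

If $Q$ is trivial, then case (ii) of Theorem 1.3 requires $n+4$ to divide 9. The only candidate of that type is $n=5$, $k=40$.

## 4 Modular equations and levels not divisible by 4

The group $SL_2(\mathbb Z/R)$ is the product of a factor at 2 and a factor at the odd primes. Accordingly we write
$$S=S_2S_o,\qquad T=T_2T_o .$$
The matrices $S_2,T_2$ commute with $S_o,T_o$. By (B), $S_2$ has entries in a cyclotomic field of 2-power conductor, and $S_o$ has entries in one of odd conductor.

**4.1 Proposition** (Local integrality). *The entries of $S_2^{\pm1}$ are integral at all odd primes. The entries of $S_o^{\pm1}$ are integral at the primes over 2.*

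**Proof.** Let $\mathfrak p$ be a prime of $\overline{\mathbb Q}$ over $p$. Write $T=T_pT'$, where $T_p$ has $p$-power order and $T'$ has order $R'$ prime to $p$. The image of $SL_2(\mathbb Z/R')$ is a finite group generated by $T'$ and $S^{-1}T'S$. So it suffices to show that each spectral projection of $S^{-1}T'S$ is $\mathfrak p$-integral. Such a projection equals $M_e$ for an idempotent $e\in V$, and it commutes with $T_p$.

Suppose $e$ is not integral. Choose $c$ of positive valuation such that $x=ce=\sum_tx_t\,t$ is integral and nonzero modulo $\mathfrak p$. Choose a power $a>1$ of $p$ with
$$T_p^a=1,\qquad a\equiv1\pmod{R'},\qquad x_t^a\equiv x_t\pmod{\mathfrak p}\ \text{ for all }t .$$
Every $a$th root of an $R$th root of unity $\omega$ is congruent to $\omega$ modulo $\mathfrak p$. By (E), $I_a(t)\equiv I_1(t^a)$ for simple $t$. (A congruence of this kind underlies the Cauchy theorem of [BNRW].) Since $x^a\equiv\sum_tx_t\,t^a$, we obtain
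$$I_a(x)\equiv I_1(x^a)=c^{a-1}I_1(x)\equiv0 .$$

On the other hand $T^a=T'$, and $M_x$ commutes with $T_p$. So $I_a(x)=I_1(x)$. By (E), the entries of $I_1(x)$ include every $x_t$, up to roots of unity. Thus $x\equiv0$, a contradiction. ∎

**4.2 Lemma.** *The vectors $v_\pi$ are fixed by $S_2$ and $T_2$. Moreover*
$$\langle T_2S_2u_\pi,S_2u_\pi\rangle=\langle u_\pi,S_2u_\pi\rangle .\tag{3}$$

**Proof.** By (1), $Sv_\pi$ is supported on simple objects $t$ for which $Ft$ has an invertible summand. By (D), $T_2Sv_\pi=Sv_\pi$. So $v_\pi$ is fixed by $S^{-1}T_2S$ and by $T_2$, and these generate the image of the factor at 2. Equation (3) follows from $S_2^{-1}T_2S_2=T_2^{-1}S_2^{-1}T_2^{-1}$ and $T_2u_\pi=u_\pi$. ∎

**4.3 Proposition** (Indicator equations). *There is a sign $\eta$ such that*
$$F(T_2S_2u)=-B,\qquad F(T_2^2S_2u)=\eta\,(2\nu\Xi-B).\tag{4}$$
*The vector $y=\frac12(v+\eta T_2^2S_2u)$ satisfies $Fy=1+\nu\Xi$, and*
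$$\sum_t\nu_2(t)\,t=S\beta,\qquad\text{where}\quad\beta=\sum_t\frac{|\langle Sy,t\rangle|^2}{S_{\mathbf 1t}}\,t .\tag{5}$$

**Proof.** In the odd factor 2 is invertible, and multiplying matrices gives
$$S_oT_oS_o=T_o^{-1}S_oT_o^{-1},\qquad S_oT_o^2S_o=T_o^{-1/2}S_o\,\rho(h)\,T_o^{-1/2}.$$
Here $h$ is $\mathrm{diag}(2,\frac12)$ in the odd factor and the identity at 2. By (B), $S\rho(h)\mathbf 1$ is a Galois conjugate of $S\mathbf 1$. So $\rho(h)\mathbf 1$ is $\mathbf 1$ or $Y$, and we write it as $\frac12(v+\eta u)$. Using 4.2,
$$STS\mathbf 1=T_o^{-1}S(T_2S_2\mathbf 1),\qquad ST^2S\mathbf 1=T_o^{-1/2}Sy .$$

Pair these with the objects $Y_E$, which have twist 1. By (A) and (C),
$$F(T_2S_2\mathbf 1)=F(TS\mathbf 1)=1,\qquad Fy=F(T^2S\mathbf 1)=1+\nu\Xi .$$
Since $Fv=2+B$, this gives (4).

Finally, the coordinates of $ST^2S\mathbf 1$ and of $Sy$ have the same absolute values. Diagonalizing $M_t$ in (C) gives (5). ∎

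**4.4 Corollary.** *If $\ell$ is odd, then $L=\hat\Sigma$ and $\nu=1$. In particular $\ell=s$.*

**Proof.** The norm $|Q|^2n^2\Delta$ of $D$ is odd, so $S_2=T_2=1$ by (D). Now (4) reads $-B=\eta(2\nu\Xi-B)$. This forces $\eta=-1$ and $B=\nu\Xi$. ∎

For near-group categories this corollary is due to Schopieray, Wang and Yu [SWY].

If $\ell$ is even and $16\nmid\Delta$, then the 2-part $\Delta_2$ of $\Delta$ is 4 or 8. Put $\iota=1$ if the odd number $n\Delta/\Delta_2$ is 1 modulo 4, and $\iota=i$ otherwise.

**4.5 Proposition** (A short vector). *If $\Delta_2\in\{4,8\}$, then*
$$S_2u=\frac{2\iota}{\sqrt{\Delta_2}}\,z,$$
*where $z$ has integer coordinates, $z\perp v$, and $\|z\|^2=\Delta_2/2$.*

**Proof.** We have $S_2u=S_o^{-1}Su$. By (2), the coordinates of $\sqrt{n\Delta}\,S_2u$ lie in a cyclotomic field of odd conductor. So does $\iota\sqrt{n\Delta/\Delta_2}$, and hence so do the coordinates of $z$. They also lie in a cyclotomic field of 2-power conductor, so they are rational.

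They are integral at odd primes by 4.1. At a prime over 2, $D$ is a unit times $\sqrt{\Delta_2}$, and $DS_2\mathbf 1=S_o^{-1}(DS\mathbf 1)$ is integral by 4.1. So
$$\iota z=\sqrt{\Delta_2}\,S_2\mathbf 1-\tfrac12\sqrt{\Delta_2}\,v$$
is integral there too. The other assertions follow from unitarity and 4.2. ∎

**4.6 Proposition.** *The case $\Delta_2=8$ does not occur.*

**Proof.** Let $\theta_t$ be the diagonal entries of $T_2$. Let $\kappa$ be the coefficient of $\mathbf 1$ in $z$, so that $-\kappa$ is the coefficient of $Y$. Equation (3) and the first equation in (4) give
$$\sum_tz_t^2\theta_t=2\kappa\,\bar\iota\sqrt2,\qquad \sum_tz_t\,b(t)\,\theta_t=-\ell\,\bar\iota\sqrt2 .$$
Here $\bar\iota\sqrt2=\pm\zeta_8\pm\zeta_8^3$. All rational linear relations among roots of unity of 2-power order follow from $\zeta+(-\zeta)=0$.

The first sum consists of four roots of unity. If $\kappa\ne0$, two of them equal 1, and the first equation is impossible. So $\kappa=0$, and the four roots cancel in pairs. By the second equation they include one of $\pm\zeta_8$ and one of $\pm\zeta_8^3$. They are therefore the four primitive eighth roots of unity, and $T_2^4z=-z$.

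It follows that $T_2^4S_2\mathbf 1=S_2Y$, so $T_2^4S\mathbf 1=SY$. Comparing coefficients of $\mathbf 1$ gives $\dim Y=1$, contrary to 2.5. ∎

## 5 Further reduction when 4 divides the level

Throughout this section $4\mid\ell$, or equivalently $\Delta_2=4$. A *signed object* is a vector $\pm t$ with $t$ simple.

**5.1 Proposition.** *We have $n\equiv1\pmod4$ and $T_2^2=1$. There are signed objects $Z_1,Z_2$ with*
$$S_2u=Z_1+Z_2,\qquad T_2Z_1=Z_1,\qquad T_2Z_2=-Z_2 .$$

**Proof.** If $z=\pm u$ then $T_2z=z$. Counting noninvertible summands in (4) then gives $-\ell=\eta(2\nu s-\ell)$, which is false modulo 4. So $z=Z_1+Z_2$ for two signed objects orthogonal to $\mathbf 1$ and $Y$. By (3) their $T_2$-eigenvalues are $\zeta$ and $-\zeta$ for some $\zeta$.

Both right-hand sides in (4) are real and nonzero. So $\iota\zeta$ and $\iota\zeta^2$ are real, which gives $\zeta=\pm1$ and $\iota=1$. Since $n\Delta/4\equiv n\pmod4$, we get $n\equiv1\pmod4$.

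Now $T_2^2$ fixes $S_2\mathbf 1=\frac12(v+Z_1+Z_2)$, and hence it fixes $S\mathbf 1$. No coordinate of $S\mathbf 1$ is zero, so $T_2^2=1$. ∎

The factor at 2 is therefore $SL_2(\mathbb Z/2)$, and
$$S_2^2=1,\qquad S_2T_2S_2=T_2S_2T_2 .$$
By (B) the unitary involution $S_2$ is rational, hence symmetric. By 4.1 and the integrality of $DS$, the matrix $2S_2$ has integer entries. It also follows that $S_o$ is symmetric and that $S_o^2=S^2$.

By (4) we have $FZ_i=C_im$, where
$$C_2-C_1=L,\qquad C_1+C_2=\eta(2\nu\hat\Sigma-L).\tag{6}$$
For stable $\pi$, define the real numbers $a_i^\pi=\pi(C_i)J_\pi$. Call a simple object $t$ *singular* if $T_2t=-t$, and let $\Pi$ be the projection onto the span of the singular objects.

**5.2 Lemma.** *Let $\pi$ be stable. Then either $a_2^\pi=0$, or there are signed objects $Z_1^\pi,Z_2^\pi$, with $T_2$-eigenvalues $1$ and $-1$, such that*
$$S_2Y_\pi^+=\tfrac12(v_\pi+Z_1^\pi+Z_2^\pi),\qquad S_2Z_1^\pi=\tfrac12(u_\pi+Z_1^\pi-Z_2^\pi),\qquad S_2Z_2^\pi=\tfrac12(u_\pi-Z_1^\pi+Z_2^\pi).\tag{7}$$
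*For these objects,*
$$\langle S\mathbf 1,Z_i^\pi\rangle=a_i^\pi/W_\pi,\qquad\langle Sy,Z_1^\pi\rangle=-\eta\ell_\pi/W_\pi,\qquad\langle Sy,Z_2^\pi\rangle=0 .\tag{8}$$
*For trivial $\pi$, (7) and (8) hold with the objects $Z_1,Z_2$ of 5.1.*

**Proof.** The vector $S_2u_\pi=2S_2Y_\pi^+-v_\pi$ is integral, is orthogonal to $v_\pi$, and has squared length 2. If it is $\pm u_\pi$, then $\Pi SY_\pi^+=S_o\Pi S_2Y_\pi^+=0$, and (1) gives $a_2^\pi=0$.

Otherwise $S_2u_\pi=Z_1^\pi+Z_2^\pi$, and by (3) the two eigenvalues are opposite. Then
$$S_2(Z_1^\pi-Z_2^\pi)=S_2T_2S_2u_\pi=T_2S_2T_2u_\pi=Z_1^\pi-Z_2^\pi ,$$
and (7) follows.

For $e=0,1$ we have $\langle S\mathbf 1,T_2^eS_2u_\pi\rangle=\langle ST_2^eS_2\mathbf 1,u_\pi\rangle$. By 2.5 and (1), this says
$$\langle S\mathbf 1,Z_1^\pi\pm Z_2^\pi\rangle=\tfrac12\langle S(v+Z_1\pm Z_2),u_\pi\rangle=(a_1^\pi\pm a_2^\pi)/W_\pi .$$

Finally, $Sy=\frac12S_o(v+\eta u)$ is fixed by $T_2$, so it is orthogonal to $Z_2^\pi$. Hence
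$$\langle Sy,Z_1^\pi\rangle=\langle Sy,S_2u_\pi\rangle=\tfrac12\langle S(v+\eta u),u_\pi\rangle=-\eta\ell_\pi/W_\pi ,$$
because $Fu=-Lm$. ∎

The next statement plays the part of Burnside's theorem that a group of odd order has only one real irreducible character.

**5.3 Proposition.** *The simple object underlying $Z_2$ is the only self-dual singular object.*

**Proof.** By (D), a singular object $r$ has $a(r)=0$, so $S_{\mathbf 1r}=b(r)/W$. By (7),
$$S_oZ_2=2\Pi S\mathbf 1=\frac2W\sum_{r\text{ singular}}b(r)\,r .$$

We claim that every $b(r)$ here is odd. If $b(r)$ were even, then $S_{\mathbf 1r}$ would be integral at 2, and so would the whole vector $Sr$. By 4.1, $S_2r=S_o^{-1}Sr$ would then be an integer vector of length 1, hence an eigenvector of $T_2$. Its eigenvalue would be 1, because $\langle S_oS_2r,\mathbf 1\rangle\ne0$. But then
$$r=S_2T_2S_2r=T_2S_2T_2r=-S_2r$$
would be fixed by $T_2$, which is false.

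Now let $t$ be singular, and work modulo a prime over 2. The matrix $S_o$ is integral there, is symmetric, and commutes with $\Pi$. So
$$\delta_{t,t^*}=\sum_{r\text{ singular}}(S_o)_{rt}^2\equiv\Bigl(\sum_{r\text{ singular}}b(r)(S_o)_{rt}\Bigr)^2=\frac{W^2}4\langle S_ot,S_oZ_2\rangle^2=\frac{W^2}4\langle t,Z_2\rangle^2 .$$
Since $W^2/4$ is odd, the proposition follows. ∎

**5.4 Proposition** (Order formula). *There is a sign $\omega$ such that, for every stable $\pi$ for which (7) holds,*
$$4\omega a_2^\pi=\ell_\pi(ns_\pi^2-1)+4\nu s_\pi-\ell_\pi^2/a_1^\pi .\tag{9}$$

**Proof.** By (5) and 5.3, $\Pi S\beta=\omega Z_2$ for a sign $\omega$. Pair this with $SY_\pi^+$. By (7),
$$S^{-1}\Pi SY_\pi^+=S_2\Pi S_2Y_\pi^+=\tfrac14(u_\pi-Z_1^\pi+Z_2^\pi).$$
Together with (1) this gives
$$4\omega a_2^\pi=W_\pi\langle\beta,u_\pi-Z_1^\pi+Z_2^\pi\rangle .$$

By (8) we have $a_1^\pi\ne0$, $\;W_\pi\langle\beta,Z_1^\pi\rangle=\ell_\pi^2/a_1^\pi$, and $\langle\beta,Z_2^\pi\rangle=0$. Since $Fy=1+\nu\Xi$, fact (A) gives $\langle\beta,Y_\pi^\pm\rangle=(1+\nu s_\pi d_\pi^\pm)^2/f_\pi^\pm$. The roots $d_\pi^\pm$ have sum $n\ell_\pi$ and product $-n$, so
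$$W_\pi\langle\beta,u_\pi\rangle=\sum_\pm\frac{(1+\nu s_\pi d_\pi^\pm)^2}{d_\pi^\pm}=-\ell_\pi+4\nu s_\pi+ns_\pi^2\ell_\pi .$$
Combining the three terms gives (9). ∎

### 5.5 Proof of Theorem 1.3

By 4.4 and 4.6 we may assume $4\mid\ell$. Take $\pi$ trivial. By (6), $a_1$ and $a_2$ are odd integers with $a_2-a_1=\ell$. Moreover $\nu s=a_2$ if $\eta=1$, and $\nu s=-a_1$ if $\eta=-1$.

By (7), $\Pi SZ_1=-\frac12S_oZ_2=-\Pi S\mathbf 1$. So
$$\langle SZ_1,Z_2\rangle/\langle S\mathbf 1,Z_1\rangle=-a_2/a_1 .$$
The left side is an algebraic integer, so $a_1$ divides $a_2$. Thus $\ell=ca_1$, where $c$ is a nonzero multiple of 4. Dividing (9) by $a_1$ gives
$$4\omega(c+1)=c(ns^2-1-c)+4\nu s/a_1 .$$
The first term on the right is divisible by 16, since $n\equiv1\pmod4$. The quotient $\nu s/a_1$ is $c+1$ if $\eta=1$, and $-1$ if $\eta=-1$. Reducing modulo 16 shows that $\omega=\eta$.

If $\eta=1$, the equation gives $c+1=ns^2$. Then $s=|a_2|=ns^2|a_1|$, so $n=s=1$ and $c=0$. This is impossible.

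So $\eta=\omega=-1$, and the equation gives $c=ns^2+3$. Since $\ell>0$ we get $a_1=s$ and $\nu=-1$. Therefore
$$\ell=s(ns^2+3),\qquad C_1=\hat\Sigma,\qquad C_2=L+\hat\Sigma .\tag{10}$$

Finally $a_2=s(c+1)$ and $\Delta=(c-2)^2(c+1)$. So
$$\langle S\mathbf 1,Z_2\rangle^{-2}=\frac{W^2}{a_2^2}=\frac{|Q^+|^2\,n\,(c-2)^2}{c+1},$$
and this is an integer. The number $c+1=ns^2+4$ is prime to $n$, and $(c-2)^2\equiv9\pmod{c+1}$. Hence $ns^2+4$ divides $9|Q^+|^2$. ∎

## 6 Groups that support a quadratic category

Assume the hypotheses of Theorem 1.4. For stable $\pi$, let $q_\pi>1$ be the quadratic unit with $q_\pi+q_\pi^{-1}=ns_\pi^2+2$.

**6.1 Lemma.** *Let $\pi$ be stable. In case (i), $\ell_\pi=s_\pi$. In case (ii), $\ell_\pi$ is either $-s_\pi$ or $s_\pi(ns_\pi^2+3)$. In both cases $q_\pi\in\mathbb Q(d)$.*

**Proof.** Case (i) is 4.4. In case (ii), equation (10) gives $a_1^\pi=s_\pi$ and $a_2^\pi=\ell_\pi+s_\pi$. If $a_2^\pi\ne0$, then (9) applies with $\omega=\nu=-1$ and becomes
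$$\ell_\pi\bigl(ns_\pi^2+3-\ell_\pi/s_\pi\bigr)=0 .$$
Suppose $\ell_\pi=0$. Then $\langle S\mathbf 1,Z_2^\pi\rangle=s_\pi/W_\pi$ is a nonzero rational multiple of $\sqrt n$. It is also a rational multiple of $\sqrt{n\Delta}$, because the object underlying $Z_2^\pi$ is singular. So $\Delta=(ns^2+1)^2(ns^2+4)$ is a square, which we have excluded.

In every case, therefore, $(d_\pi^+)^2/n$ is $q_\pi$ or $q_\pi^3$. This irrational number lies in $\mathbb Q(d)$ by 2.5, so $\mathbb Q(q_\pi)=\mathbb Q(d)$. ∎

**6.2 Lemma.** *If $s_\pi\ne s$, then $s_\pi^2\le\frac23s$.*

**Proof.** The number $\operatorname{tr}J_\pi$ is the degree of the Glauberman correspondent of $\pi$ [Is, Chapter 13]. That degree divides $\dim\pi$ [Ge]. So $s_\pi$ divides $s$. Since $(q_\pi-1)^2=ns_\pi^2q_\pi$, it follows that $q_\pi-1$ divides $q-1$.

Write $q_\pi=q_0^a$ and $q=q_0^b$, where $q_0>1$ generates the totally positive units of $\mathbb Q(d)$. Then $q_\pi-1$ divides $q_0^{\gcd(a,b)}-1$. The absolute norm of $q_0^e-1$ is $q_0^e+q_0^{-e}-2$, which increases strictly with $e$. So $a$ divides $b$.

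If $b=2a$, then $s^2=s_\pi^2(ns_\pi^2+4)$. This forces $n\ge3$, and so $s>\sqrt3\,s_\pi^2$. If $b\ge3a$, then $s\ge s_\pi(ns_\pi^2+3)>3s_\pi^2$. ∎

**6.3 Proposition.** *The set $\Sigma$ is an abelian normal subgroup $N$, we have $Q=N\rtimes Q^+$, and every stable $\pi$ is trivial on $N$.*

**Proof.** Let $N=[Q,\alpha]$, the subgroup generated by $\Sigma$. It is normal, and $Q=NQ^+$. Column orthogonality in $Q\rtimes\mathbb Z/2$ gives
$$\sum_{\pi\text{ stable}}(\operatorname{tr}J_\pi)^2=|Q^+| .$$
The representations trivial on $N$ are exactly the stable ones with $J_\pi=1$. They contribute $|Q/N|=|Q^+|/|N\cap Q^+|$ to this sum.

Suppose $N\cap Q^+$ is nontrivial. Its order is at least 3, so the other stable representations contribute at least $\frac23|Q^+|$. Their squared dimensions add up to less than $|Q|=s|Q^+|$. So one of them satisfies
$$\Bigl(\frac{\operatorname{tr}J_\pi}{\dim\pi}\Bigr)^2>\frac2{3s}.$$
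For this $\pi$ we have $s_\pi\ne s$ and $s_\pi^2>\frac23s$, contrary to 6.2.

Hence $N\cap Q^+$ is trivial. Then $|N|=s$, so $N=\Sigma$. The automorphism $\alpha$ inverts every element of $N$, so $N$ is abelian. The representations trivial on $N$ now account for the whole sum. Since $\operatorname{tr}J_\pi$ is never zero, there are no other stable representations. ∎

### 6.4 Proof of Theorems 1.4 and 1.1

Case (i) of Theorem 1.4 follows from 4.4 and 6.3.

In case (ii), 6.3 shows that $\pi(L)=0$ for every $\pi$ that is nontrivial on $N$. So $L=\hat NL^+$, with $L^+$ a central element of $\mathbb N[Q^+]$. By 6.1, $L^++1$ acts in each irreducible representation of $Q^+$ as $0$ or as $ns^2+4$. Thus $(L^++1)/(ns^2+4)$ is a nonzero central idempotent with nonnegative coefficients. Such an idempotent is an idempotent probability measure, so it equals $\hat A/|A|$ for a normal subgroup $A$. Hence
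$$L^+=j\hat A-1,\qquad j|A|=ns^2+4 .$$

The objects $gm$ with $g\in NA$, together with the preimage of $NA$ in $G$, span a quadratic subcategory. It has the same $n$, $s$ and $\ell$, with $A$ in place of $Q^+$. By Theorem 1.3, $ns^2+4$ divides $9|A|^2$, so $j$ divides $9|A|$. This proves Theorem 1.4.

If the action is free, then $n=1$ and $16\nmid\Delta$. The number $s^2+4$ is neither a square nor divisible by 3. So Theorem 1.4 applies and $j$ divides $|A|$, which proves Theorem 1.1. ∎
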